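\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\tp}{^{\top}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}_+^{n,r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\title{Exact penalties without spurious local minimizers for optimization problems with nonnegative orthogonal constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a smooth function $f$ over the $n\times r$ nonnegative matrices with orthonormal columns. The known exact penalty theorems for this problem do not rule out infeasible local minimizers. We show that these exist: projective planes produce them for the $\ell_1$, quadratic and Moreau envelope penalties on the Stiefel manifold, for every objective and every large penalty parameter. We then remove them with the penalty $P(X)=r-\sum_i\|(X_{i\cdot})_+\|_4^2$, which is within a factor $10$ of the squared distance to the feasible set. For all $n\ge r\ge2$ and all $\rho$ above an explicit threshold that does not involve $n$, every second-order stationary point of $f+\rho\sqrt P$ that is not improved by negating a column is a feasible stationary point of the original problem. No constraint qualification and no condition on zero rows is used. This gives a penalty method that reaches the feasible set from any starting point without feasible restarts. For trace minimization whose optimal eigenspace has a basis within a small distance $\delta$ of a feasible matrix, all such points of the smooth penalty problem with a small parameter lie within $110\,\delta$ of that matrix, up to the order of the columns and whatever the cluster sizes.
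\end{abstract}

\section{Introduction}

Let $n\ge r\ge 2$, let $M={\rm St}(n,r)=\{X\in\R^{n\times r}\mid X\tp X=I_r\}$ be the Stiefel manifold, and let $\Sp=M\cap\R_+^{n\times r}$. We consider
\begin{equation}\label{prob}
\min_{X\in\Sp}f(X),
\end{equation}
where $f$ is continuously differentiable on an open set containing $M$. We assume that $f$ is $G$-Lipschitz on $M$, that $\|\nabla f\|_F\le G$ on $M$, and that $\nabla f$ is $L$-Lipschitz on $M$.

A feasible matrix has at most one nonzero entry in each row, so it encodes a weighted clustering of the rows. Nonnegative principal component analysis \cite{Zass}, nonnegative Laplacian embedding \cite{Luo} and orthogonal nonnegative matrix factorization \cite{Ding} all have the form \eqref{prob}. For $n=r$ the feasible points are the permutation matrices, and \eqref{prob} includes quadratic assignment and graph matching.

A common approach keeps $X\in M$ and penalizes the negative entries. The penalty problem is nonconvex and is solved by local search. Its usefulness therefore depends on two questions: is the point found by local search feasible, and is it good? This paper addresses both.

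\subsection{Related works}

Wen and Yin \cite{Wen} treated the sign constraint by an augmented Lagrangian method on $M$. Qian, Pan and Xiao \cite{Qian} proved a local Lipschitzian error bound and deduced that the elementwise $\ell_1$-distance to $\R_+^{n\times r}$ is a global exact penalty, provided that the global minimizers have no zero rows when $n>r>1$. Under a further growth condition they obtained the same for its Moreau envelope and for the quadratic penalty. Chen, He and Zhang \cite{Chen} proved global error bounds with exponent $1/2$, showed that this exponent is optimal for the usual residuals when $1<r<n$, and derived exact penalties for Lipschitz objectives. Jiang, Meng, Wen and Chen \cite{Jiang} keep nonnegativity and unit columns, and penalize a function of $X\tp X$.

These results show that minimizers of \eqref{prob} solve the penalty problem, and that global minimizers of the penalty problem solve \eqref{prob}, possibly after rounding. They do not show that an arbitrary local minimizer of the penalty problem is feasible, which is the stronger kind of exactness studied in \cite{DiPillo}. The algorithms in \cite{Jiang,Qian} obtain feasible limits through a safeguard that compares the iterate with a feasible point and restarts from there. Wang, Liu and Chen \cite{Wang} avoid penalties and move among feasible supports. Local minimizers of penalty problems have been studied in special cases: over doubly stochastic matrices when $n=r$ \cite{JLW}, and for one factorization objective without column normalization \cite{WCCP}.

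The closest results in technique concern the entrywise $\ell_4$-norm on the orthogonal group. Zhai et al.\ \cite{Zhai} conjectured that its only local maximizers are the signed permutation matrices. This was proved by Boumal \cite{Boumal} and, independently, by Jin \cite{Jin}. We borrow from \cite{Jin} the idea of rotating one column towards a coordinate vector. Those results concern square matrices, no sign constraint and no objective $f$. For clustering, Voss, Belkin and Rademacher \cite{Voss} recover cluster directions one at a time by maximization on a sphere. Zhang \cite{Zhang} shows that nonnegative low-rank factorization can have spurious local minima even for perfectly separated clusters of unequal size.

\subsection{Our contributions}

We use the penalty function
\begin{equation}\label{defP}
P(X)=\|X\|_F^2-\sum_{i=1}^n\|(X_{i\cdot})_+\|_4^2 ,
\end{equation}
which has a Lipschitz gradient and costs $O(nr)$ operations. It leads to the two problems
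\begin{equation}\label{pen}
\min_{X\in M}\Phi_\rho(X):=f(X)+\rho\sqrt{P(X)}\qquad\text{and}\qquad\min_{X\in M}\Theta_\rho(X):=f(X)+\rho P(X).
\end{equation}
We call a point \emph{sign-stable} if negating one of its columns does not lower the function being minimized.

The main contribution is Theorem \ref{exact}. If $\rho>2^{16}r^{7/2}(G+L)$, then every sign-stable second-order stationary point of $\Phi_\rho$ is feasible and stationary for \eqref{prob}. Moreover, the sign-stable local minimizers of $\Phi_\rho$ are precisely the local minimizers of \eqref{prob}. The proof rests on a quantitative description of $P$ on the whole manifold (Proposition \ref{land}). The sign changes can be built into the penalty, and then the local minimizers of the two problems coincide without qualification (Corollary \ref{pure}). To our knowledge, these are the first results of this kind for \eqref{prob} with general $f$, $n$ and $r$.

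A new penalty is needed. Theorem \ref{traps} shows that the three penalties of \cite{Qian}, every entrywise $\ell_p$ penalty, and all their powers have infeasible sign-stable local minimizers in suitable dimensions, for every $f$ and all large $\rho$. For the $\ell_1$ and quadratic penalties this happens already for $n=r=7$.

Theorem \ref{conv} gives a penalty method that converges without a feasible safeguard. Theorem \ref{recover} concerns the quality of solutions. For trace minimization with well-separated clusters, every sign-stable second-order stationary point of $\Theta_\rho$, for small $\rho$, recovers the clusters. In the noiseless case it is a global minimizer of \eqref{prob}, although \eqref{prob} itself can have many poor local minimizers.

\subsection{Notation}

We write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$, applied entrywise to arrays. The $i$th row and $j$th column of $X$ are $X_{i\cdot}$ and $X_{\cdot j}$. The symbols $e$ and $E$ denote the vector and matrix of all ones, $e_i$ is a coordinate vector, and $\circ$ is the Hadamard product. The norm $\|\cdot\|$ is the Euclidean norm of a vector, $\|\cdot\|_p$ is the entrywise $\ell_p$-norm, and distances between matrices use $\|\cdot\|_F$. The matrix $D_j=I_r-2e_je_j\tp$ negates column $j$. With $\sym A=(A+A\tp)/2$, the Riemannian gradient on $M$ is $\grad\chi(X)=\nabla\chi(X)-X\sym(X\tp\nabla\chi(X))$. Throughout,
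\[
\eps:=\frac1{256\,r^2},\qquad\text{so that}\qquad \eps^{-3/2}=2^{12}r^3 .
\]

\section{Preliminaries}

\subsection{Stationary points}

For $\chi:M\to\R$ and a skew-symmetric $\Omega\in\R^{n\times n}$, put
\[
d^2_\Omega\chi(X)=\limsup_{h\to0}\frac{\chi(\exp(h\Omega)X)+\chi(\exp(-h\Omega)X)-2\chi(X)}{h^2}.
\]

\begin{definition}
A point $X$ of a closed set $\Xi\subseteq M$ is \emph{stationary} for $\chi$ on $\Xi$ if $\chi(Y)\ge\chi(X)-o(\|Y-X\|_F)$ as $Y\to X$ in $\Xi$. A point $X\in M$ is \emph{second-order stationary} for $\chi$ if it is stationary on $M$ and $d_\Omega^2\chi(X)\ge0$ for all skew-symmetric $\Omega$. It is \emph{sign-stable} if $\chi(XD_j)\ge\chi(X)$ for all $j$.
\end{definition}

Every local minimizer on $M$ is second-order stationary. For a $\mathcal C^2$ function, the definition says that the Riemannian gradient vanishes and the Riemannian Hessian is positive semidefinite. For $f$ on $\Sp$, stationarity means that $-\nabla f(X)$ is a regular normal to $\Sp$, which is the notion used in \cite{Jiang,Qian,Wang}.

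Suppose that $\nabla\chi$ is $L'$-Lipschitz on $M$ with norm at most $G'$. The derivative of $h\mapsto\chi(\exp(h\Omega)X)$ is then Lipschitz, and
\begin{equation}\label{d2bound}
d^2_\Omega\chi(X)\le L'\|\Omega X\|_F^2+G'\|\Omega^2X\|_F .
\end{equation}

\subsection{The penalty function}

For $x\in\R^r$ let $\varphi(x)=\|x_+\|_4^2$. Define weights $w_j(x)=(x_j)_+^2/\varphi(x)$ if $\varphi(x)>0$, and $w(x)=0$ otherwise. Then $\varphi(x)=\sum_jw_j(x)x_j^2$ and $\nabla\varphi(x)=2w(x)\circ x$. If $\varphi(x)>0$, then $\|w(x)\|=1$ and $\varphi$ is $\mathcal C^2$ near $x$, with
\begin{equation}\label{hess}
\nabla^2\varphi(x)[h,h]=6\sum_jv_j^2h_j^2-4\Big(\sum_jv_j^3h_j\Big)^2,\qquad v=\frac{x_+}{\|x_+\|_4}.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
2\sum_jw_j(x)h_j^2\le\nabla^2\varphi(x)[h,h]\le6\|h\|^2,\qquad \varphi(y)\ge\sum_jw_j(x)(y_j)_+^2\quad(y\in\R^r).
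\end{equation}

For a matrix $X$ we write
\[
\varphi_i=\varphi(X_{i\cdot}),\quad w_{ij}=w_j(X_{i\cdot}),\quad F(X)=\sum_i\varphi_i,\quad \lambda_j=\sum_iw_{ij}X_{ij}^2=\sum_i\varphi_iw_{ij}^2 .
\]
Then $P(X)=\sum_{i,j}(1-w_{ij})X_{ij}^2$, and the entries of $\nabla P(X)$ are $2(1-w_{ij})X_{ij}$. Hence $\|\nabla P\|_F\le2\sqrt P$, and $\sqrt P$ is $1$-Lipschitz. By \eqref{cs}, $\nabla F$ is $6$-Lipschitz and $\nabla P$ is $4$-Lipschitz. On $M$ we have
\[
P=r-F=\sum_j(1-\lambda_j),\qquad 1-\lambda_j=\sum_i(1-w_{ij})X_{ij}^2 .
\]

Call an entry \emph{dominant} if it is positive and is a largest entry of its row. Rows of $X\in M$ have norm at most one, so a dominant entry satisfies $\varphi_i^2\le X_{ij}^2$. Therefore
\begin{equation}\label{dom}
\varphi_i\le X_{ij}\le w_{ij}\qquad\text{and}\qquad w_{ij}\ge r^{-1/2}.
\end{equation}
For a dominant entry we define
\[
\Delta_{ij}=w_{ij}-\lambda_j+\tfrac12w_{ij}(1-w_{ij}).
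\]

\section{Error bound and exact penalties}

\subsection{A global Lipschitzian error bound}

\begin{proposition}\label{eb}
For every $X\in M$,
\[
P(X)\le\dist^2(X,\Sp)\le10\,P(X).
\]
If $P(X)\le1/100$, then $\|\grad P(X)\|_F\ge\frac14\sqrt{P(X)}$.
\end{proposition}

\begin{proof}
Let $Y$ keep one dominant entry in each row that has one, and be zero elsewhere. Put $N=X-Y$. Since $Y$ is a nearest nonnegative matrix with at most one nonzero entry per row, $\|N\|_F\le\dist(X,\Sp)$. In a given row, let $a$ be the square of the kept entry and $b$ the sum of squares of the other positive entries. Then $a\le\varphi_i\le\sqrt{a^2+ab}\le a+b/2$. Summing over the rows gives
\begin{equation}\label{PN}
\tfrac12\|N\|_F^2\le P(X)\le\|N\|_F^2 .
\end{equation}
This proves the lower bound on the distance.

Suppose that $Y$ has $m$ zero columns, so that $m\le\|N\|_F^2$. In each nonzero column reserve a row containing its largest entry. At least $m$ rows are not reserved. Assign distinct such rows $i(j)$ to the zero columns $j$, and delete the entries of $Y$ in these rows. Each deleted entry has square at most $1/2$. Normalize the nonzero columns and replace each zero column $j$ by $e_{i(j)}$. The resulting matrix $Z$ is feasible. The columns had norm at most one before normalization, so
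\[
\langle X,Z\rangle\ge\|Y\|_F^2-\tfrac m2-m=r-\|N\|_F^2-\tfrac{3m}2 .
\]
Thus $\|X-Z\|_F^2\le2\|N\|_F^2+3m\le5\|N\|_F^2\le10P(X)$.

For the last assertion, entries that are not kept have $w_{ij}\le1/\sqrt2$. Hence $\langle\nabla P(X),N\rangle\ge(2-\sqrt2)\|N\|_F^2$. The matrix $Y\tp Y$ equals $I_r$ minus the diagonal part of $N\tp N$. Expanding $Y\tp Y=(X-N)\tp(X-N)$ shows that $2\sym(X\tp N)$ is the sum of $N\tp N$ and its diagonal part. So $\|\sym(X\tp N)\|_F\le\|N\|_F^2$. Since $\|\nabla P(X)\|_F\le2\|N\|_F$,
\[
\langle\grad P(X),N\rangle\ge\big(2-\sqrt2-2\|N\|_F\big)\|N\|_F^2 .
\]
If $P(X)\le1/100$, then $\|N\|_F\le\sqrt2/10$ and the bracket exceeds $1/4$. Now use \eqref{PN}.
\end{proof}

This does not conflict with the optimal exponent $1/2$ in \cite{Chen}. Unlike the residuals used there, $P$ also measures the overlap of positive entries within a row.

\subsection{The landscape of the penalty function}

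Let $X\in M$ have a dominant entry $c=X_{ij}<1$. Set
\[
\omega=\sqrt{1-c^2},\qquad u=(X_{\cdot j}-ce_i)/\omega,\qquad\Omega=ue_i\tp-e_iu\tp .
\]
Then $\|\Omega X\|_F\le\sqrt2$ and $\|\Omega^2X\|_F\le\sqrt2$. For $y\in[0,1]$ let $X(y)=\exp((\arccos y-\arccos c)\Omega)X$. This rotates the plane spanned by $e_i$ and $X_{\cdot j}$ until entry $(i,j)$ equals $y$. Put $s=\sqrt{1-y^2}/\omega$. For $l\ne j$, the component of $X_{\cdot l}$ in this plane is $(X_{il}/\omega)(\omega e_i-cu)$. Therefore, for $k\ne i$ and $l\ne j$,
\begin{equation}\label{arc}
X(y)_{ij}=y,\quad X(y)_{il}=sX_{il},\quad X(y)_{kj}=sX_{kj},\quad X(y)_{kl}=X_{kl}+\frac{c-y}{\omega^2}X_{kj}X_{il}.
\end{equation}
We call $T_{ij}X:=X(1)$ the \emph{pivot} of $X$ at $(i,j)$. Its $j$th column is $e_i$.

\begin{lemma}\label{pivot}
Let $X\in M$ have a dominant entry with $\Delta_{ij}>\eps$, and suppose that $\|\grad P(X)\|_F\le\eps^{3/2}/8$. Then $\omega^2\ge\eps/2$, and with $H=\Omega X$,
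\begin{equation}\label{kappa}
\kappa:=\nabla^2\varphi(X_{i\cdot})[H_{i\cdot},H_{i\cdot}]+2\sum_{k\ne i}w_{kj}H_{kj}^2+\langle\nabla F(X),\Omega^2X\rangle\ge\tfrac74\eps .
\end{equation}
Moreover, $d_\Omega^2P(X)\le-\eps$ and
\begin{equation}\label{gain}
P(X)-P(T_{ij}X)\ge\tfrac1{16}\max\big\{\eps^2,\ \eps^{3/2}\|T_{ij}X-X\|_F\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w_{ij}$, $\lambda=\lambda_j$ and $\Delta=\Delta_{ij}$. By \eqref{dom}, $\lambda\ge wc^2\ge c^4$. Hence $\Delta\le1-\lambda\le2(1-c^2)$, so $c<1$ and $\omega^2\ge\Delta/2$. Define
\[
m(Z)=\varphi(Z_{i\cdot})+\sum_{k\ne i}\Big[w_{kj}Z_{kj}^2+\sum_{l\ne j}w_{kl}(2X_{kl}Z_{kl}-X_{kl}^2)\Big],\qquad g(y)=m(X(y)).
\]
Then $m(X)=F(X)$ and $\nabla m(X)=\nabla F(X)$. A weight is positive only at a positive entry of $X$. So the last inequality in \eqref{cs}, the convexity of $t\mapsto t_+^2$ and \eqref{arc} give $g(y)\le F(X(y))$ on $[0,1]$.

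By \eqref{arc}, $g(y)$ is the sum of an affine function of $y$, the term $(\lambda-wc^2)(1-y^2)/\omega^2$, and
\[
q(y)=\big(y^4+b^2(1-y^2)^2\big)^{1/2},\qquad b^2=\varphi_i^2(1-w^2)/\omega^4 .
\]
We have $q(1)=1$ and $q(c)=\varphi_i=wc^2+\varphi_i(1-w^2)$. Differentiation gives
\[
q'(c)=2c\Big[w-\frac{\varphi_i(1-w^2)}{\omega^2}\Big],\qquad
q''(c)=2w-\frac{2\varphi_i(1-w^2)}{\omega^2}+\frac{4w(1-w^2)}{\omega^4}.
\]
With $t=(1-c)/(1+c)$, it follows that
\begin{align}
\tfrac12\omega^2g''(c)&=w-\lambda+(1-w^2)\big(2w/\omega^2-\varphi_i\big)\ \ge\ \Delta,\label{g2}\\
g(1)-g(c)-g'(c)(1-c)&=1-w+t\big[w-\lambda-\varphi_i(1-w^2)\big]\ \ge\ t\Delta.\label{g1}
\end{align}
In \eqref{g2} we used $\varphi_i\le w$. In \eqref{g1} we used $t\varphi_i(1+w)\le2c(1-c)\le1/2$ and $t\le1$.

The function $h\mapsto m(\exp(h\Omega)X)$ equals $g(\cos(h+\arccos c))$ near $h=0$. Its first derivative at zero is $-\omega g'(c)=-\langle\grad P(X),H\rangle$, so $\omega|g'(c)|\le\sqrt2\,\eps^{3/2}/8$. Its second derivative at zero is
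\[
\kappa=\omega^2g''(c)-cg'(c)\ge2\eps-\eps/4 .
\]
This proves \eqref{kappa}. Since $g$ is a minorant that is exact at $y=c$, we also get $d_\Omega^2P(X)\le-\kappa$.

Finally, $t\ge\omega^2/4\ge\eps/8$ and $(1-c)/\omega=\sqrt t$. So \eqref{g1} gives
\[
P(X)-P(T_{ij}X)\ge t\eps-\sqrt{2t}\,\eps^{3/2}/8\ge\sqrt{t/32}\;\eps^{3/2}.
\]
Now \eqref{gain} follows from $t\ge\eps/8$ and $\|T_{ij}X-X\|_F\le\sqrt2\arccos c\le\sqrt{8t}$.
\end{proof}

\begin{lemma}\label{flip}
If $X\in M$ and $\lambda_j\le1/(16r)$, then $P(XD_j)\le P(X)-1/(5r)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|(X_{\cdot j})_+\|^2=\sum_i\varphi_iw_{ij}\le\sqrt{r\lambda_j}\le1/4$. Thus $\mu:=\|(X_{\cdot j})_-\|^2\ge3/4$. Let $\varphi_i'=\varphi_i(1-w_{ij}^2)^{1/2}$ be the value of $\varphi$ on row $i$ with column $j$ removed. The sum $F'=\sum_i\varphi_i'$ satisfies $F(X)-\lambda_j\le F'\le r-1$. By the triangle inequality in $\R^2$,
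\[
F(XD_j)=\sum_i\sqrt{\varphi_i'^2+(X_{ij})_-^4}\ge\sqrt{F'^2+\mu^2}\ge F'+\frac{\mu^2}{2r}\ge F(X)-\frac1{16r}+\frac9{32r}.
\]
Since $7/32>1/5$, the claim follows.
\end{proof}

The next result shows that one of the two moves is available at every point that is not almost feasible.

\begin{proposition}\label{land}
Every $X\in M$ has at least one of the following properties:
\begin{enumerate}
\item[(i)] $P(X)\le1/100$, and hence $\|\grad P(X)\|_F\ge\frac14\sqrt{P(X)}$;
\item[(ii)] some dominant entry has $\Delta_{ij}>\eps$ and $\varphi_i>\eps/n$;
\item[(iii)] some column has $\lambda_j\le1/(16r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (ii) fails. Let $I_0=\{i\mid\varphi_i\le\eps/n\}$. These rows contribute at most $\eps$ to each $\lambda_j$. Call column $l$ \emph{good} if $w_{il}\ge3/4$ for some $i\notin I_0$.

For a good column $l$, let $w=w_{il}$ be its largest weight outside $I_0$. This entry is dominant because $w>1/\sqrt2$. Also $\lambda_l\le w+\eps$. Hence
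\[
\eps\ge\Delta_{il}\ge w-\lambda_l+\tfrac38(1-w)=\tfrac38(1-\lambda_l)+\tfrac58(w-\lambda_l)\ge\tfrac38(1-\lambda_l)-\tfrac58\eps,
\]
so $1-\lambda_l\le5\eps$. If all columns are good, then $P(X)\le5r\eps\le5/512$ and (i) holds.

Otherwise, let $I_1$ be the set of rows outside $I_0$ with a dominant entry in a good column, and let $I_2$ be the set of remaining rows outside $I_0$. Let $j$ be any column that is not good. If $i\in I_1$ has a dominant entry in the good column $l$, then
\[
\varphi_iw_{ij}^2\le\varphi_i\min\{w_{il}^2,\,1-w_{il}^2\}\le3\varphi_iw_{il}(1-w_{il})=3(1-w_{il})X_{il}^2 .
\]
Summing over the rows, $I_0\cup I_1$ contributes to $\lambda_j$ at most
\[
\eps+3\sum_{l\ \rm good}(1-\lambda_l)\le16r\eps=\frac1{16r}.
\]

Suppose that $I_2\ne\emptyset$, and let $w=w_{ij}$ be the largest weight in the rows of $I_2$. This entry is dominant, so column $j$ is not good and $r^{-1/2}\le w<3/4$. Then $\lambda_j\le w+1/(16r)$, and
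\[
\Delta_{ij}\ge\frac w8-\frac1{16r}\ge\frac1{16r}>\eps,
\]
a contradiction. Thus $I_2=\emptyset$, and every column that is not good satisfies (iii).
\end{proof}

\subsection{Exactness for local solutions}

\begin{theorem}\label{exact}
Let $\rho>\overline\rho:=2^{16}r^{7/2}(G+L)$. Then the following assertions hold.
\begin{enumerate}
\item Every sign-stable second-order stationary point of $\Phi_\rho$ is feasible and stationary for \eqref{prob}.
\item The sign-stable local minimizers of $\Phi_\rho$ on $M$ are exactly the local minimizers of \eqref{prob}.
\item The two problems have the same global minimizers. For this, $\rho>\sqrt{10}\,G$ suffices.
\item Every sign-stable second-order stationary point $X$ of $\Theta_\rho$ satisfies $\dist(X,\Sp)\le13\,G/\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Item 1.} Let $X$ be an infeasible second-order stationary point of $\Phi_\rho$. Then $0<P(X)\le r$ and $\Phi_\rho$ is differentiable at $X$. Since $\overline\rho=16\sqrt r\,\eps^{-3/2}(G+L)$,
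\[
\|\grad P(X)\|_F\le2G\sqrt{P(X)}/\rho\le\eps^{3/2}/8 .
\]
We go through the cases of Proposition \ref{land}. Case (i) is impossible because $2G/\rho<1/4$. In case (ii), Lemma \ref{pivot}, the bound \eqref{d2bound} and the concavity of the square root give
\[
d^2_\Omega\Phi_\rho(X)\le2L+\sqrt2\,G-\frac{\rho\eps}{2\sqrt r}<0,
\]
which is impossible too. So (iii) holds, and Lemma \ref{flip} gives a column $j$ with
\begin{equation}\label{flipgain}
\sqrt{P(XD_j)}\le\sqrt{P(X)}-\frac1{10\,r^{3/2}} .
\end{equation}
Since $|f(XD_j)-f(X)|\le2G$, the point $X$ is not sign-stable. A feasible stationary point of $\Phi_\rho$ is stationary for \eqref{prob}, because $\Phi_\rho=f$ on $\Sp$.

\textbf{Items 2 and 3.} For $Y\in M$ let $\overline Y$ be a nearest feasible point. By Proposition \ref{eb},
\begin{equation}\label{clarke}
\Phi_\rho(Y)\ge f(\overline Y)+\big(\rho/\sqrt{10}-G\big)\|Y-\overline Y\|_F .
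\end{equation}
This proves Item 3. Let $X$ be a local minimizer of \eqref{prob}. Since $\|\overline Y-X\|_F\le2\|Y-X\|_F$, inequality \eqref{clarke} shows that $X$ is a local minimizer of $\Phi_\rho$. It is sign-stable because $P(XD_j)=1$ and $\rho>2G$. The converse follows from Item 1.

\textbf{Item 4.} Now $\|\grad P(X)\|_F\le G/\rho\le\eps^{3/2}/8$. Case (ii) would give $d_\Omega^2\Theta_\rho(X)\le2L+\sqrt2G-\rho\eps<0$. Case (iii) would give $\Theta_\rho(XD_j)\le\Theta_\rho(X)+2G-\rho/(5r)<\Theta_\rho(X)$. Hence (i) holds and $\sqrt{P(X)}\le4G/\rho$. Proposition \ref{eb} completes the proof.
\end{proof}

\begin{example}
Sign-stability cannot be dropped from Theorem \ref{exact}. Let $n=r=2$ and $f(X)=X_{12}+X_{21}$. On the reflections $\left(\begin{smallmatrix}c&s\\s&-c\end{smallmatrix}\right)$ with $s<0<c$ we have $\Phi_\rho=2s+\rho\sqrt{1+s^2}$. For $\rho>\sqrt8$ this has an infeasible local minimizer at $s=-2/\sqrt{\rho^2-4}$.
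\end{example}

The sign changes can, however, be absorbed into the penalty. Let $R_{jl}(\theta)\in\R^{r\times r}$ be the rotation by $\theta$ in the coordinates $j,l$, and put
\[
\widehat P(X)=\min_{j\ne l,\ |\theta|\le\pi/2}\Big\{\sqrt{P(XR_{jl}(\theta))}+\sigma|\theta|\Big\},\qquad\sigma=\frac1{20\,r^{3/2}} .
\]

\begin{corollary}\label{pure}
For $\rho>\overline\rho$, the problem $\min_{X\in M}f(X)+\rho\widehat P(X)$ has the same local minimizers and the same global minimizers as \eqref{prob}.
\end{corollary}

\begin{proof}
Let $X$ be a local minimizer of $f+\rho\widehat P$. Suppose that the minimum defining $\widehat P(X)$ is attained at some $\theta\ne0$. Rotating $X$ in that direction lowers $\widehat P$ at rate at least $\sigma$, and changes $f$ at rate at most $\sqrt2G<\rho\sigma$. This is impossible, so $\widehat P(X)=\sqrt{P(X)}$. Since $\widehat P\le\sqrt P$ everywhere, $X$ is a local minimizer of $\Phi_\rho$.

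If $X$ were infeasible, then \eqref{flipgain} would hold for some $j$. For any $l\ne j$, one of the matrices $XR_{jl}(\pm\pi/2)$ is a column permutation of $XD_j$. Since $\sigma\pi/2<1/(10r^{3/2})$, this would give $\widehat P(X)<\sqrt{P(X)}$. Hence $X$ is a local minimizer of \eqref{prob}.

Proposition \ref{eb} gives $\dist(Y,\Sp)\le(\sqrt2/\sigma)\widehat P(Y)$ on $M$. The remaining assertions follow from this as in \eqref{clarke}.
\end{proof}

\subsection{Entrywise penalties have infeasible local minimizers}

The penalties in \cite{Qian} have the form $\Psi(X)=\sum_{i,j}\psi((X_{ij})_-)$. Here $\psi(t)$ is $t$, or $t^2$, or the Moreau envelope $\psi_\mu$, which equals $t^2/(2\mu)$ for $t\le\mu$ and $t-\mu/2$ for $t>\mu$. The proof of the next theorem is in Appendix A.

\begin{theorem}\label{traps}
Let $n=r$, and let $q$ denote a prime power. Assume one of the following:
\begin{enumerate}
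\item $\psi(t)=t^p$ with $0<p\le1$, and $n\ge7$;
\item $\psi(t)=t^p$ and $n=q^2+q+1$, where $p=2$ or $(p-1)(q-1)\ge2$;
\item $\psi=\psi_\mu$ and $n=q^2+q+1$, where $q^{-3/2}\le\mu$.
\end{enumerate}
Then there is an infeasible $\widehat X\in M$ with the following property. For every continuous $f$, every $s>0$ and every neighborhood of $\widehat X$, the function $f+\rho\Psi^s$ has a sign-stable local minimizer in that neighborhood for all sufficiently large $\rho$.
\end{theorem}

\begin{remark}
Penalizing $X\tp X$ over nonnegative matrices with unit columns, as in \cite{Jiang}, can fail for a simpler reason. Take $\widehat X=e_1e\tp$ and $f(X)=\sum_{i\ge2}\sum_jX_{ij}$. If the last $n-1$ rows of a nearby admissible $X$ have Frobenius norm $s$, then $f(X)\ge s$ and $X\tp X=ee\tp+O(s^2)$. So $\widehat X$ is a strict local minimizer for every $\rho$ and every penalty that is a Lipschitz function of $X\tp X$ near $ee\tp$.
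\end{remark}

\section{Penalty method for problem \eqref{prob}}

The proof of Theorem \ref{exact} identifies the moves that leave an infeasible stationary point. They give a method that needs neither Hessians nor a feasible point.

\medskip\noindent\textbf{Algorithm 1.} Choose any $X\in M$, parameters $\rho_l\to\infty$, and tolerances $\tau_l\to0$ with $0<\tau_l\le G$. For $l=0,1,2,\ldots$, do the following.
\begin{enumerate}
\item Starting from $X$, and without increasing $\Theta_{\rho_l}$, find a new $X\in M$ with $\|\grad\Theta_{\rho_l}(X)\|_F\le\tau_l$.
\item Form two candidates: $XD_k$, where $k$ minimizes $\lambda_k$; and $T_{ij}X$, where $(i,j)$ maximizes $\Delta_{ij}$ over the dominant entries. The second is omitted unless some $\Delta_{ij}>\eps$.
\item If a candidate lowers $\Theta_{\rho_l}$ by at least $\rho_l\eps^2/32$, replace $X$ by it and return to Step 1. Otherwise set $X^l=X$ and go to the next $l$.
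\end{enumerate}

Since $\nabla\Theta_{\rho_l}$ is Lipschitz, Riemannian gradient descent completes Step 1 in finitely many iterations \cite{BAC}. Step 2 costs $O(nr)$ operations.

\begin{theorem}\label{conv}
Each $X^l$ is obtained after at most $32\,\eps^{-2}(r+2\sqrt rG/\rho_l)$ returns to Step 1. If $\rho_l\ge2^{17}r^3G$, then
\[
\dist(X^l,\Sp)\le26\,G/\rho_l .
\]
Every cluster point $\overline X$ is feasible, and there are numbers $\nu_j$ such that $[\nabla f(\overline X)]_{ij}=\nu_j\overline X_{ij}$ whenever $\overline X_{ij}>0$.
\end{theorem}

The last condition is weak stationarity in the sense of \cite{Jiang}. It is equivalent to stationarity when $\overline X$ has no zero rows.

\begin{proof}
The values of $\Theta_{\rho_l}/\rho_l$ on $M$ lie in an interval of length $r+2\sqrt rG/\rho_l$. This gives the first assertion.

Let $\rho_l\ge2^{17}r^3G=32\eps^{-3/2}G$. Then $\|\grad P(X^l)\|_F\le2G/\rho_l\le\eps^{3/2}/8$. In case (ii) of Proposition \ref{land}, inequality \eqref{gain} shows that the pivot raises $f$ by at most half of the decrease of $\rho_lP$. It would therefore lower $\Theta_{\rho_l}$ by at least $\rho_l\eps^2/32$. In case (iii), the sign change would lower $\Theta_{\rho_l}$ by at least $\rho_l/(5r)-2G\ge\rho_l\eps^2/32$. So (i) holds and $\sqrt{P(X^l)}\le8G/\rho_l$. Proposition \ref{eb} gives the distance bound, and hence the feasibility of cluster points.

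It follows that $\|\nabla\Theta_{\rho_l}(X^l)\|_F\le17G$. Pass to a subsequence on which $X^l\to\overline X$ and $\sym((X^l)\tp\nabla\Theta_{\rho_l}(X^l))\to\Gamma$. Then $\nabla\Theta_{\rho_l}(X^l)\to\overline X\Gamma$. If $\overline X_{ij}>0$, entry $(i,j)$ of $X^l$ is eventually dominant and bounded away from zero. Since $(1-w_{ij})(X^l_{ij})^2\le P(X^l)=O(\rho_l^{-2})$, we get $\rho_l[\nabla P(X^l)]_{ij}\to0$. Thus $[\nabla f(\overline X)]_{ij}=(\overline X\Gamma)_{ij}=\Gamma_{jj}\overline X_{ij}$.
\end{proof}

\section{Global recovery in trace minimization}

Let $n>r$ and $f(X)=\tr(X\tp BX)$ with $B$ symmetric. This covers nonnegative principal component analysis, Laplacian embedding, and orthogonal nonnegative matrix factorization in the form $\min\|A-XX\tp A\|_F^2$. Let $\gamma>0$ be the gap between the $r$th and $(r+1)$th smallest eigenvalues of $B$. Let $U\in M$ span the eigenspace of the $r$ smallest eigenvalues.

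\begin{theorem}\label{recover}
There is an absolute constant $c_0>0$ with the following property. Suppose that $X^*\in\Sp$ satisfies
\[
\delta:=\|U-X^*\|_F\le c_0r^{-5},\qquad\text{and that}\qquad 0<\rho\le c_0\gamma r^{-6}.
\]
Then every sign-stable second-order stationary point $X$ of $\Theta_\rho$ satisfies
\[
\|X-X^*\Pi\|_F\le110\,\delta
\]
for some permutation matrix $\Pi$. If $\delta=0$, then every such point is a global minimizer of \eqref{prob}.
\end{theorem}

The constants do not depend on $n$ or on the supports and entries of $X^*$. The reason is that $\varphi$ is positively homogeneous of degree two. Each row of $X^*Q$ is a nonnegative multiple of a row of $Q$, and the squares of the multipliers belonging to one row of $Q$ sum to one. Thus
\begin{equation}\label{reduce}
P(X^*Q)=P(Q)\qquad\text{for all }Q\in{\rm St}(r,r).
\end{equation}

\begin{proof}
We write $C$ for absolute constants and take $c_0$ small.

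\textbf{Step 1: $X$ is close to the eigenspace.} Take a singular value decomposition $U\tp X=V_1\Diag(\cos\theta_k)V_2\tp$ with $\theta_k\in[0,\pi/2]$. Let $u_k$ be the columns of $UV_1$. The columns of $XV_2$ are $\cos\theta_k\,u_k+\sin\theta_k\,v_k$, where the $v_k$ with $\theta_k>0$ are orthonormal and orthogonal to the range of $U$.

A rotation in the plane of $u_k$ and $v_k$ changes only $\theta_k$. Along it, $f$ equals a constant plus $g_k\sin^2\theta_k$, where $g_k=v_k\tp Bv_k-u_k\tp Bu_k\ge\gamma$. Second-order stationarity and \eqref{d2bound} give
\[
g_k\sin2\theta_k\le2\rho\sqrt r,\qquad2g_k\cos2\theta_k\ge-\rho(4+2\sqrt r).
\]
For small $c_0$ this means $\sin2\theta_k\le1/2$ and $\cos2\theta_k\ge-1/2$, which forces $\theta_k<\pi/4$.

Now increase each $\theta_k$ at speed $\sin\theta_k$. This is a tangent direction of norm $\zeta=(\sum_k\sin^2\theta_k)^{1/2}$, and the derivative of $f$ in this direction is at least $\sqrt2\gamma\zeta^2$. Stationarity gives $\sqrt2\gamma\zeta\le2\rho\sqrt{P(X)}$. Put $Q=V_1V_2\tp$ and $\overline X=X^*Q$. Since $\|X-UQ\|_F\le\sqrt2\zeta$,
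\begin{equation}\label{eta}
\eta:=\|X-\overline X\|_F\le\delta+2\rho\sqrt{P(X)}/\gamma\le3c_0r^{-5}.
\end{equation}

\textbf{Step 2: $Q$ is nearly stationary and nearly sign-stable for $P$.} The function $f$ is invariant under orthogonal right multiplication. For a skew-symmetric $\Sigma\in\R^{r\times r}$ we have $X\exp(h\Sigma)=\exp(hX\Sigma X\tp)X$. Hence $\langle\nabla P(X),X\Sigma\rangle=0$. By \eqref{reduce},
\[
\langle\nabla P(Q),Q\Sigma\rangle=\langle\nabla P(\overline X)-\nabla P(X),X\Sigma\rangle+\langle\nabla P(\overline X),(\overline X-X)\Sigma\rangle .
\]
Therefore
\begin{equation}\label{gradQ}
\|\grad P(Q)\|_F\le\big(4+2\sqrt{P(Q)}\big)\eta\le\eps^{3/2}/8 .
\end{equation}
Sign-stability gives $P(XD_j)\ge P(X)$. Since $P$ is $2\sqrt r$-Lipschitz on $M$,
\[
P(QD_j)\ge P(Q)-4\sqrt r\,\eta>P(Q)-1/(5r).
\]
By Lemma \ref{flip}, case (iii) of Proposition \ref{land} does not hold for $Q$.

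\textbf{Step 3: case (ii) does not hold for $Q$.} Suppose that it holds at $(i,j)$. Apply Lemma \ref{pivot} to $Q$, and put $\Sigma=Q\tp\Omega Q$. This matrix has spectral norm one, and $H=Q\Sigma$. For a row vector $x$ let
\[
\chi(x)=\nabla^2\varphi(x)[x\Sigma,x\Sigma]\ \text{ if }\varphi(x)>0,\qquad\chi(x)=0\ \text{ otherwise}.
\]
The function $\chi$ is positively homogeneous of degree two, and $0\le\chi(x)\le6\|x\|^2$.

Let $\tau=\eps^2/(16r)$, and let $J$ be the set of rows of $Q$ with $\varphi_k\ge\tau$. Then $i\in J$, because $\varphi_i>\eps/r$. For $k\notin J$, formula \eqref{arc} gives $H_{kj}=(c/\omega)Q_{kj}$, so $2w_{kj}H_{kj}^2\le2\tau/\omega^2\le4\tau/\eps$. These terms total at most $\eps/4$. By \eqref{kappa} and \eqref{cs},
\begin{equation}\label{KQ}
\sum_{k\in J}\chi(Q_{k\cdot})+\langle\nabla F(Q),Q\Sigma^2\rangle\ge\tfrac32\eps .
\end{equation}

We claim that for every unit vector $z$ with $\varphi(z)\ge\tau$, every $s\ge0$ and every $x$,
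\begin{equation}\label{lsc}
\chi(x)\ge s^2\chi(z)-C\tau^{-1/2}s\,\|x-sz\| .
\end{equation}
By homogeneity we may take $s=1$. If $\|x-z\|\ge\sqrt\tau/2$, the right side is nonpositive for $C\ge12$. Otherwise $\varphi(x)>0$ and $\|x\|\le3/2$. The vectors $v$ in \eqref{hess} for $x$ and for $z$ then differ by at most $2\|x-z\|/\sqrt\tau$ in the $\ell_4$-norm. Formula \eqref{hess} now gives \eqref{lsc}.

Apply \eqref{lsc} to each row of $X$ for which the row of $\overline X$ is a positive multiple of some $Q_{k\cdot}$ with $k\in J$. Use $\chi\ge0$ for the other rows. By homogeneity, $\langle\nabla F(\overline X),\overline X\Sigma^2\rangle=\langle\nabla F(Q),Q\Sigma^2\rangle$. Replacing $\overline X$ by $X$ changes this term by at most $C\sqrt r\,\eta$. So \eqref{KQ} and the Cauchy--Schwarz inequality give
\[
K:=\sum_{k=1}^n\chi(X_{k\cdot})+\langle\nabla F(X),X\Sigma^2\rangle\ge\tfrac32\eps-C\sqrt{r/\tau}\;\eta .
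\]
Since $\sqrt{r/\tau}=2^{10}r^3$, inequality \eqref{eta} shows that $K>0$ for small $c_0$.

The sum of $\varphi$ over the rows where $\varphi(X_{k\cdot})>0$ is a minorant of $F$. It is exact at $X$ and is $\mathcal C^2$ near $X$. Its second derivative along $X\exp(h\Sigma)$ at $h=0$ is $K$. As $f$ is constant on this curve, $d^2_{X\Sigma X\tp}\Theta_\rho(X)\le-\rho K<0$, a contradiction.

\textbf{Step 4: conclusion.} Case (i) must hold for $Q$. With \eqref{gradQ} it gives $\sqrt{P(Q)}\le17\eta$. By Proposition \ref{eb}, $\|Q-\Pi\|_F\le54\eta$ for some permutation matrix $\Pi$. Thus $\|X-X^*\Pi\|_F\le55\eta$. Also $\sqrt{P(X)}\le18\eta$, so \eqref{eta} gives $\eta\le\delta+36\rho\eta/\gamma\le\delta+\eta/2$. Hence $\eta\le2\delta$. If $\delta=0$, then $X=U\Pi$ is feasible and minimizes $f$ on $M$.
\end{proof}

\begin{remark}
Let $B=I_n-X^*(X^*)\tp$, so that $\delta=0$, $\gamma=1$ and the optimal value is $0$. Two natural alternatives to $\Theta_\rho$ fail on this instance.

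\textbf{(a)} Local search in \eqref{prob} can fail. Let the columns of $X^*$ be the normalized indicators of $r$ equal clusters that cover all rows and have size divisible by $r$. Split every cluster evenly among $r$ new parts. The normalized indicators of the new parts form a feasible point with value $r-1$. It is a local minimizer, since nearby feasible points have the same support, and $\|(X^*)\tp x\|^2\le1/r$ for every unit vector $x$ supported on one part.

\textbf{(b)} The quadratic penalty can fail. Let $r=7$, let $X^*$ be arbitrary, and let $\widehat X$ be the $7\times7$ matrix in Appendix A with $q=2$. The zero set of $f$ on $M$ consists of the matrices $X^*Q$ with $Q$ orthogonal, and $\|(X^*Q)_-\|_F=\|Q_-\|_F$. As $\rho\downarrow0$, the minimizers of $f+\rho\|X_-\|_F^2$ on a small closed ball around $X^*\widehat X$ converge to its center. They are therefore infeasible sign-stable local minimizers for all small $\rho$.
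\end{remark}

\section{Conclusions}

The entrywise penalties used for the nonnegative orthogonal constraint can have infeasible local minimizers, however large the penalty parameter is. The row-wise penalty \eqref{defP} has none once the parameter is large and columns may be negated. It satisfies a global error bound with an absolute constant, supports a method without feasible restarts, and recovers well-separated clusters at every sign-stable second-order stationary point. We do not claim that the powers of $r$ in the thresholds are optimal, and we have not tested the method numerically.

\appendix
\section{The proof of Theorem \ref{traps}}

It suffices to find an infeasible strict local minimizer $\widehat X$ of $\Psi$ on $M$ with $\Psi(\widehat XD_j)>\Psi(\widehat X)$ for all $j$. Indeed, as $\rho\to\infty$, the minimizers of $f+\rho\Psi^s$ on a small closed ball around $\widehat X$ converge to $\widehat X$. They are eventually interior and sign-stable.

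\medskip\noindent\textbf{Item 1.} Let $S$ be the cyclic shift on $\mathbb Z_7$, with $S_{i,i+1}=1$. Put
\[
V=\tfrac12(S+S^2+S^4-I_7),\qquad\widehat X=\Diag(V,I_{n-7}).
\]
Then $\widehat X$ is orthogonal and $\widehat Xe=e$. Negating any column increases $\Psi$.

We first show that a tangent vector $H$ at $\widehat X$ that vanishes outside the support of $\widehat X$ is zero. This is clear on the identity block. On the first block write $H=V\circ T$. Any two rows $i,k$ of $V$ share exactly two support columns $a,b$. These columns share only the rows $i,k$, and $V_{ia}V_{ib}V_{ka}V_{kb}<0$. The skew-symmetry of $HV\tp$ and $V\tp H$ gives
\[
T_{ia}+T_{ka}=T_{ib}+T_{kb},\qquad T_{ia}+T_{ib}=T_{ka}+T_{kb}.
\]
Hence $T_{ia}=T_{kb}$ and $T_{ka}=T_{ib}$. For $d\in\{1,2,4\}$, rows $i$ and $i+d$ share columns $i+d$ and $i+2d$. Thus $T_{i,i+d}=T_{i+d,i+2d}$ and $T_{i+d,i+d}=T_{i,i+2d}$. It follows that $T$ is constant on the support. The diagonal of $HV\tp$ is zero, so $H=0$.

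The sign matrix of $\widehat X$ is $\widehat X\Diag(2I_7,I_{n-7})$, which is normal to $M$ at $\widehat X$. So the directional derivative of $\|\cdot\|_1$ along a tangent vector $H$ is the sum of $|H_{ij}|$ over the zeros of $\widehat X$. By the previous paragraph this is positive for $H\ne0$. On $M$,
\[
2\|X_-\|_1=\|X\|_1-e\tp Xe\ge\|X\|_1-n,
\]
with equality at $\widehat X$. Therefore $\|X_-\|_1-\|\widehat X_-\|_1\ge a\|X-\widehat X\|_F$ for some $a>0$ and all $X\in M$ near $\widehat X$. This settles $p=1$.

For $p<1$ put $b=p\,2^{1-p}$, the derivative of $t^p$ at $1/2$. Since $t^p\ge bt$ for small $t\ge0$,
\[
\Psi(X)-\Psi(\widehat X)\ge b\big(\|X_-\|_1-\|\widehat X_-\|_1\big)-O(\|X-\widehat X\|_F^2).
\]
So $\widehat X$ is again a strict local minimizer.

\medskip\noindent\textbf{Items 2 and 3.} Let $A$ be the line--point incidence matrix of a projective plane of order $q$. Then $A\tp A=qI+E$ and $Ae=A\tp e=(q+1)e$. Put
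\[
\widehat X=\frac A{\sqrt q}-\beta E,\qquad\beta=\frac1{\sqrt q\,(q+1+\sqrt q)} .
\]
Two-valued orthogonal matrices of this kind appear in \cite{BNZ} in connection with the $\ell_1$-norm. We have $\widehat Xe=\widehat X\tp e=e$, and $\widehat X$ acts as the isometry $A/\sqrt q$ on $e^\perp$. So $\widehat X$ is orthogonal. Its negative entries equal $-\beta$ and sit at the zeros of $A$, and its other entries exceed $\beta$. The columns have positive sums and $\psi(t)/t$ is nondecreasing, so negating a column increases $\Psi$.

Near $\widehat X$ the function $\Psi$ is smooth, with gradient $-\psi'(\beta)(E-A)$ at $\widehat X$. The matrix
\[
\widehat X\tp(E-A)=-\sqrt q\,I+(q^2+\sqrt q)E/n
\]
is symmetric, so $\widehat X$ is stationary. For a skew-symmetric $\Sigma$ and $H=\widehat X\Sigma$, the second derivative of $\Psi(\widehat X\exp(h\Sigma))$ at $h=0$ is
\begin{equation}\label{fano}
\psi''(\beta)\|(E-A)\circ H\|_F^2-\psi'(\beta)\Big[\sqrt q\,\|\Sigma\|_F^2-\frac{q^2+\sqrt q}n\|\Sigma e\|^2\Big].
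\end{equation}
Let $z=\Sigma\tp e$, so that $H=A\Sigma/\sqrt q-\beta ez\tp$. The diagonal of $A\tp A\Sigma$ is $z$, and therefore
\[
\|A\circ H\|_F^2=\frac1q\|A\circ(A\Sigma)\|_F^2+\beta\Big(\beta(q+1)-\frac2{\sqrt q}\Big)\|z\|^2\le\frac1q\|A\circ(A\Sigma)\|_F^2 .
\]
For a line $\ell$, let $\Sigma_\ell$ be the principal submatrix of $\Sigma$ on its $q+1$ points. The squared spectral norm of a skew-symmetric matrix is at most half of its squared Frobenius norm, and any two points lie on exactly one line. Hence
\[
\|A\circ(A\Sigma)\|_F^2=\sum_\ell\|\Sigma_\ell\tp e\|^2\le\frac{q+1}2\|\Sigma\|_F^2,
\qquad\text{so}\qquad\|(E-A)\circ H\|_F^2\ge\frac{q-1}{2q}\|\Sigma\|_F^2 .
\]
Thus \eqref{fano} is positive for $\Sigma\ne0$ whenever $(q-1)\psi''(\beta)>2q^{3/2}\psi'(\beta)$. For $\psi(t)=t^p$ this condition reads
\[
(p-1)(q-1)>\frac{2q}{q+1+\sqrt q}.
\]
It holds if $(p-1)(q-1)\ge2$, and also for $p=q=2$, which proves Item 2. In Item 3 we have $\beta<q^{-3/2}\le\mu$, so $\Psi$ is a multiple of the quadratic penalty near $\widehat X$. \qed

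\begin{thebibliography}{99}\small
\bibitem{BNZ} T. Banica, I. Nechita and K. \.Zyczkowski, Almost Hadamard matrices: general theory and examples, arXiv:1202.2025, 2012.
\bibitem{Boumal} N. Boumal, Maximizing the 4-norm over orthogonal matrices has a benign landscape, \emph{Race to the Bottom} (OPTIM@EPFL blog), December 2024.
\bibitem{BAC} N. Boumal, P.-A. Absil and C. Cartis, Global rates of convergence for nonconvex optimization on manifolds, \emph{IMA J. Numer. Anal.} 39 (2019).
\bibitem{Chen} X. Chen, Y. He and Z. Zhang, Tight error bounds for the sign-constrained Stiefel manifold, \emph{SIAM J. Optim.} 35 (2025); arXiv:2210.05164.
\bibitem{DiPillo} G. Di Pillo and L. Grippo, Exact penalty functions in constrained optimization, \emph{SIAM J. Control Optim.} 27 (1989).
\bibitem{Ding} C. Ding, T. Li, W. Peng and H. Park, Orthogonal nonnegative matrix tri-factorizations for clustering, \emph{Proc. KDD}, 2006.
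\bibitem{JLW} B. Jiang, Y.-F. Liu and Z. Wen, $L_p$-norm regularization algorithms for optimization over permutation matrices, \emph{SIAM J. Optim.} 26 (2016).
\bibitem{Jiang} B. Jiang, X. Meng, Z. Wen and X. Chen, An exact penalty approach for optimization with nonnegative orthogonality constraints, \emph{Math. Program.} 198 (2023); arXiv:1907.12424.
\bibitem{Jin} D. Jin, Local maxima of the entrywise $\ell_4$ norm on the orthogonal group, arXiv:2607.12431, 2026.
\bibitem{Luo} D. Luo, C. Ding, H. Huang and T. Li, Non-negative Laplacian embedding, \emph{Proc. ICDM}, 2009.
\bibitem{Qian} Y. Qian, S. Pan and L. Xiao, Error bound and exact penalty method for optimization problems with nonnegative orthogonal constraint, \emph{IMA J. Numer. Anal.} 44 (2024); arXiv:2111.03457.
\bibitem{Voss} J. Voss, M. Belkin and L. Rademacher, The hidden convexity of spectral clustering, arXiv:1403.0667, 2014.
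\bibitem{Wang} L. Wang, X. Liu and X. Chen, A support-set algorithm for optimization problems with nonnegative and orthogonal constraints, arXiv:2511.03443, 2025.
\bibitem{WCCP} S. Wang, T.-H. Chang, Y. Cui and J.-S. Pang, Clustering by orthogonal NMF model and non-convex penalty optimization, arXiv:1906.00570, 2019.
\bibitem{Wen} Z. Wen and W. Yin, A feasible method for optimization with orthogonality constraints, \emph{Math. Program.} 142 (2013).
\bibitem{Zass} R. Zass and A. Shashua, Nonnegative sparse PCA, \emph{Proc. NIPS}, 2006.
\bibitem{Zhai} Y. Zhai, Z. Yang, Z. Liao, J. Wright and Y. Ma, Complete dictionary learning via $\ell_4$-norm maximization over the orthogonal group, \emph{J. Mach. Learn. Res.} 21 (2020).
\bibitem{Zhang} R. Y. Zhang, Nonnegative low-rank matrix recovery can have spurious local minima, arXiv:2505.03717, 2025.
\end{thebibliography}

\end{document}
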